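\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Pp}{\mathcal{P}}

\title{$K_k$-free graphs of tree-width $t$ are $\bigl(t+2-\lfloor (t+1)/2^{k-2}\rfloor\bigr)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For all $t\ge 0$ and $k\ge 2$, we show that the maximum chromatic number of a $K_k$-free graph of tree-width at most $t$
is exactly $\min\bigl(t+1,\,t+2-\lfloor (t+1)/2^{k-2}\rfloor\bigr)$.
This solves a problem of Dvo\v{r}\'ak and Kawarabayashi, who settled the case $k=3$.
Given a tree decomposition, a coloring within this bound can be found in polynomial time.
\end{abstract}

The greedy bounds on the chromatic number are attained by cliques, and one may ask how much can be saved once cliques are excluded.
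For graphs of maximum degree $\Delta\ge 3$, Brooks' theorem~\cite{brooks} saves one color when $K_{\Delta+1}$ is excluded, and
Johansson~\cite{johansson} proved that $O(\Delta/\log\Delta)$ colors are enough when triangles are excluded.
For $d$-degenerate graphs nothing can be saved: $d+1$ colors may be needed even when the girth is large~\cite{kn},
although triangle-free examples must have exponentially many vertices~\cite{bfssz}.

Graphs of tree-width at most $t$ are $t$-degenerate, and hence $(t+1)$-colorable.
Dvo\v{r}\'ak and Kawarabayashi~\cite{dk} proved that the triangle-free ones are $\lceil (t+3)/2\rceil$-colorable, and that this is best possible.
They also constructed $K_k$-free graphs of tree-width at most $t$ that need more than $(1-2^{2-k})t$ colors,
and asked for the exact maximum when $k\ge 4$.
Bradshaw~\cite{bradshaw} studied the fractional version of their question and showed that graphs of tree-width $t$
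with clique number $\omega$, where $2\le\omega\le t$, have fractional chromatic number at most $t+(\omega-1)/t$.
For the chromatic number itself, we know of no earlier upper bound below $t+1$ for any $k\ge 4$.

We answer the question for all values of the parameters.  For integers $t\ge 0$ and $k\ge 2$, put
$$f(t,k)=\min\Bigl(t+1,\;t+2-\Bigl\lfloor\frac{t+1}{2^{k-2}}\Bigr\rfloor\Bigr).$$

\begin{theorem}\label{thm-main}
Let $t\ge 0$ and $k\ge 2$ be integers.  If $G$ is a $K_k$-free graph of tree-width at most $t$, then $\chi(G)\le f(t,k)$.
\end{theorem}

For $k=3$ and $t\ge 1$ this is the bound $\lceil (t+3)/2\rceil$ of~\cite{dk}, with a different proof.
For $k=4$ and $t\ge 3$ it reads $\lceil (3t+7)/4\rceil$.  In every case it matches the known construction.

\begin{theorem}[Dvo\v{r}\'ak and Kawarabayashi~\cite{dk}]\label{thm-lower}
Let $t\ge 0$ and $k\ge 2$ be integers.  Some $K_k$-free graph $G$ of tree-width at most $t$ satisfies $\chi(G)\ge f(t,k)$.
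\end{theorem}

The bound is stated in~\cite{dk} through the recurrence
$f(t,k)=\lceil (t+1)/2\rceil+f(\lfloor (t-1)/2\rfloor,k-1)$ with $f(t,2)=f(0,k)=1$, whose solution is the formula above.
Since $f(t,\omega+1)=t+1$ if and only if $t+1<2^{\omega}$, the two theorems give the following analogue of Brooks' theorem.

\begin{corollary}
The smallest clique number of a graph with tree-width $t$ and chromatic number $t+1$ is $\lceil\log_2(t+2)\rceil$.
\end{corollary}

Our coloring procedure is efficient and does not need to know $k$.
It also controls the number of colors on the subsets of bags, for all clique sizes at once.

\begin{theorem}\label{thm-strong}
Given a graph $G$ and its tree decomposition of width at most $t$, one can find in polynomial time a proper coloring $\varphi$ of $G$
with the following properties.
\begin{itemize}
\item[\textup{(a)}] For every $k\ge 2$, if $G$ is $K_k$-free, then $\varphi$ uses at most $f(t,k)$ colors.
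\item[\textup{(b)}] For every $j\ge 0$, if $X$ is a subset of a bag and $G[X]$ is $K_{j+1}$-free,
then $\varphi$ uses at most $t+1-\lfloor (t+1)/2^j\rfloor$ colors on $X$.
\end{itemize}
\end{theorem}

The second problem posed in~\cite{dk}, on graphs of given tree-width and girth, is not addressed here.

\section{Tree decompositions and on-line coloring}\label{sec-online}

As in~\cite{dk}, we color the vertices one by one along a tree decomposition, looking only at the current bag.

A \emph{tree decomposition} $(T,\beta)$ of a graph $G$ assigns a \emph{bag} $\beta(z)\subseteq V(G)$ to each node $z$ of a tree $T$,
so that both ends of each edge lie in a common bag and the nodes whose bags contain any given vertex form a non-empty subtree.
Its \emph{width} is the largest size of a bag minus one, and the \emph{tree-width} of $G$ is the least width of a tree decomposition of $G$.

We call $(T,\beta)$ \emph{nice} if $T$ is rooted, the bag of the root is empty, and the bag of every other node contains exactly one vertex
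missing from the bag of its parent.  We say that this vertex is \emph{introduced} at the node.
Any tree decomposition can be made nice in polynomial time: add a root with an empty bag, merge a node into its parent whenever
its bag is contained in the parent's bag, and subdivide edges so that new vertices appear one at a time.
The width does not increase, and each original bag is contained in a new one.

In a nice decomposition, each vertex $v$ is introduced at exactly one node $z_v$, the top of its subtree.
Let $B_v=\beta(z_v)\setminus\{v\}$.  This set is contained in the bag of the parent of $z_v$, and it has size at most $t$ if the width is at most $t$.

\begin{lemma}\label{lemma-online}
Let $(T,\beta)$ be a nice tree decomposition of $G$.  If each vertex $v$ is colored differently from its neighbors in $B_v$,
then the coloring of $G$ is proper.
\end{lemma}
\begin{proof}
Let $uv$ be an edge and let $z$ be a node with $u,v\in\beta(z)$.  Both $z_u$ and $z_v$ lie on the path from the root to $z$, say with $z_u$ closer to the root.
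Then $z_v$ lies between $z_u$ and $z$, and so $u\in B_v$.
\end{proof}

From now on, $t$ is fixed.  For $j\ge 0$, we write
$$n=t+1,\qquad m_j=\lfloor n/2^j\rfloor,\qquad r_j=n-m_j.$$
Thus $r_0=0$, $m_{j+1}=\lfloor m_j/2\rfloor$, $r_{j+1}=r_j+\lceil m_j/2\rceil$, and $f(t,k)=\min(n,r_{k-2}+1)$.
Colors are positive integers, and $\varphi(X)$ is the set of colors that a coloring $\varphi$ uses on a set $X$.
A set of vertices is \emph{$K_j$-free} if it contains no clique of size $j$.

\section{Non-colorability}

For completeness, we prove Theorem~\ref{thm-lower} in the closed form stated above.
The argument is that of Dvo\v{r}\'ak and Kawarabayashi~\cite{dk}, applied directly to their universal graph.
It also shows where the numbers $r_j$ come from.

We build an infinite graph $U$ together with a rooted tree decomposition, starting from a root with an empty bag.
For every node $z$ and all sets $N\subseteq B\subseteq\beta(z)$ such that $|B|\le t$ and $N$ is $K_{k-1}$-free,
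we create a new vertex $v$, join it to the vertices of $N$, and give $z$ a child with bag $B\cup\{v\}$.
The graph $U$ is $K_k$-free, as one sees by considering the last created vertex of a clique, and its finite subgraphs have tree-width at most $t$.
Call a set \emph{local} if it is contained in a bag.  By the construction, the following holds.
\begin{itemize}
\item[$(*)$] If $B$ is local, $|B|\le t$, and $N\subseteq B$ is $K_{k-1}$-free, then there is a vertex $v\notin B$ such that
$B\cup\{v\}$ is local and the neighbors of $v$ in $B$ are exactly the vertices of $N$.
\end{itemize}
A set is \emph{rainbow} if its vertices have pairwise different colors.

\begin{lemma}\label{lemma-lower}
For every proper coloring $\varphi$ of $U$ and every $j\in\{0,\ldots,k-2\}$, there is a local rainbow $K_{j+1}$-free set of size $r_j$.
\end{lemma}
\begin{proof}
For $j=0$, take the empty set.  Suppose that $J$ is such a set for some $j\le k-3$.
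Call a set $I\subseteq V(U)\setminus J$ \emph{suitable} if it is independent and rainbow, each of its vertices is adjacent to all of $J$, and $J\cup I$ is local.
In that case $J\cup I$ is rainbow and $K_{j+2}$-free.  Subsets of suitable sets are suitable, so it is enough to show that
a largest suitable set $I$ has size at least $\lceil m_j/2\rceil$.  Suppose instead that $2|I|<m_j$.

Consider the pairs $(A,A')$ such that $A\subseteq I$, $A'\cap(J\cup I)=\emptyset$, $\varphi(A')=\varphi(A)$, the set $J\cup I\cup A'$ is local,
and $(I\setminus A)\cup A'$ is suitable.  One such pair is $(\emptyset,\emptyset)$; choose one with $A$ largest.
Since $|A'|=|A|$, the set $B=J\cup I\cup A'$ has size at most $r_j+2|I|\le t$.  The set $N=J\cup A$ is $K_{j+2}$-free and $j+2\le k-1$,
so $(*)$ gives a vertex $v$.  Note that $\varphi(v)\notin\varphi(A)$.
If $\varphi(v)=\varphi(u)$ for some $u\in I\setminus A$, then the pair $(A\cup\{u\},A'\cup\{v\})$ contradicts the choice of $A$.
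Otherwise, $(I\setminus A)\cup A'\cup\{v\}$ is a suitable set larger than $I$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Take any proper coloring of $U$, and let $J$ be the set given by Lemma~\ref{lemma-lower} for $j=k-2$.
If $r_{k-2}=n$, then $n$ colors appear on $J$.  Otherwise, $(*)$ with $B=N=J$ gives a vertex adjacent to all of $J$, and so at least $r_{k-2}+1$ colors are used.
Hence $U$ cannot be colored with fewer than $f(t,k)$ colors.  By the de Bruijn--Erd\H{o}s theorem~\cite{dbe}, the same holds for a finite subgraph of $U$.
\end{proof}

\section{Colorability}

The algorithm of~\cite{dk} makes sure that no independent subset of a bag receives all the colors.
We will instead maintain an explicit certificate that bounds the number of colors on the $K_{j+1}$-free subsets of the bag, for every $j$.
The certificate is a partition of the bag into sets whose sizes are powers of two.
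These sets are split and merged much like the trees of a binomial heap~\cite{vuillemin}.

Let $G$ be a graph.  A \emph{$0$-block} is a set consisting of one vertex.  For $j\ge 1$, a \emph{$j$-block} is a set that contains a clique of size $j+1$
and is the union of two disjoint $(j-1)$-blocks, its \emph{halves}.  We call $j$ the \emph{order} of the block.
With each block we keep a fixed choice of the clique and, recursively, of the halves.
A $j$-block has $2^j$ vertices, and for each $l\le j$ it is a disjoint union of $l$-blocks.

Let $B\subseteq V(G)$ be a set colored by $\varphi$, and let $\Pp$ be a partition of $B$ into blocks.
For $l\ge 0$, let $L_l(\Pp)$ be the union of the blocks of $\Pp$ of order less than $l$, and define
$$c_l(\Pp)=|\varphi(L_l(\Pp))|+(1-2^{-l})\,|B\setminus L_l(\Pp)|.$$
We omit $\Pp$ when it is clear from the context.  The set $B\setminus L_l$ is a disjoint union of $l$-blocks, and so $c_l$ is an integer.
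Also, $c_0=0$ and $c_l\le |B|$.  We say that $\Pp$ is \emph{valid} if $c_l\le r_l$ for all $l\ge 0$.

\begin{lemma}\label{lemma-cert}
If $B$ has a valid partition and $X\subseteq B$ is $K_{l+1}$-free, then $|\varphi(X)|\le r_l$.
\end{lemma}
\begin{proof}
Write $B\setminus L_l$ as a disjoint union of $l$-blocks.  Each of them contains a clique of size $l+1$, and thus at most $2^l-1$ of its $2^l$ vertices belong to $X$.
Hence $|\varphi(X)|\le |\varphi(L_l)|+|X\setminus L_l|\le c_l\le r_l$.
\end{proof}

To \emph{split} a block of a partition is to replace it by its halves.
Suppose that a vertex $x$ lies in a $q$-block of the partition, and let $p\le q$.  To \emph{lower $x$ to order $p$} is to split the block currently
containing $x$ repeatedly, until $x$ lies in a $p$-block.  This has the following effect.
\begin{itemize}
\item[$(\dagger)$] If $p<l\le q$, then $L_l$ gains exactly $2^l$ vertices, one of which is $x$.  For all other $l$, the set $L_l$ does not change.
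\end{itemize}
Indeed, $L_l$ changes only when an $l$-block is split, and it then gains the vertices of that block.

\begin{lemma}\label{lemma-delete}
If $B$ has a valid partition, then so does every subset of $B$.
\end{lemma}
\begin{proof}
It suffices to remove one vertex $x$.  Let $q$ be the order of its block.  Lower $x$ to order $0$ and discard the block $\{x\}$.
For $1\le l\le q$, by $(\dagger)$ the set $L_l$ gains $2^l-1$ vertices and its complement loses $2^l$ vertices.
So the first term of $c_l$ increases by at most $2^l-1$, while the second one decreases by exactly $2^l-1$.
For $l>q$, the set $L_l$ loses $x$ and its complement stays the same.  In neither case does $c_l$ increase.
\end{proof}

We say that level $l$ of a valid partition is \emph{tight} if $c_l=r_l$.  Level $0$ is always tight.
A valid partition $\Pp$ is \emph{reduced} if
\begin{itemize}
\item[(R1)] level $l$ is tight whenever $\Pp$ has a block of order $l$, and
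\item[(R2)] any two vertices of the same color lie in blocks of $\Pp$ of the same order.
\end{itemize}

\begin{lemma}\label{lemma-reduce}
Every valid partition of $B$ can be turned into a reduced one by at most $|B|$ splits.
\end{lemma}
\begin{proof}
Each split increases the number of blocks.  Hence, it is enough to show that a valid partition which is not reduced can be properly refined by splits to another valid partition.

If (R1) fails for $l$, then $l\ge 1$, and we split an $l$-block.  Only $c_l$ can change, and it increases by at most $2^l-(2^l-1)=1$.
Since level $l$ was not tight, the partition remains valid.

If (R2) fails, then there are vertices $y$ and $x$ of the same color in blocks of orders $p$ and $q$, respectively, where $p<q$.  We lower $x$ to order $p$.
By $(\dagger)$, only the levels $l$ with $p<l\le q$ are affected.  For each of them, $L_l$ gains $2^l$ vertices including $x$.
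As $y$ already belonged to $L_l$, it gains at most $2^l-1$ colors.  The second term of $c_l$ decreases by $2^l-1$, and so $c_l$ does not increase.
\end{proof}

A block is \emph{private} if the color of each of its vertices appears on no other vertex of $B$.
The following counting argument is the key step of the proof.

\begin{lemma}\label{lemma-private}
Let $\Pp$ be a reduced partition of a set $B$ of size at most $t$, and let $l\ge 0$.  If level $l+1$ is tight, then $\Pp$ has a private block of order $l$,
and level $l$ is tight as well.
\end{lemma}
\begin{proof}
Let $b$ be the number of blocks of $\Pp$ of order $l$, let $S$ be their union, and put
$$e=|S|-|\varphi(S)|,\qquad a=|B\setminus L_{l+1}|/2^{l+1}.$$
Then $|B\setminus L_l|=2^l(b+2a)$.  By (R2), no color of $S$ appears on $L_l$.  Therefore,
\begin{align*}
c_l&=|\varphi(L_l)|+(2^l-1)(b+2a),\\
c_{l+1}&=|\varphi(L_l)|+2^lb-e+(2^{l+1}-1)a.
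\end{align*}
Subtracting, we get $c_{l+1}-c_l=b-e+a$.  The first equality also gives $c_l+b+2a\le |B|<n$.
Using $c_{l+1}=r_{l+1}$ and $c_l\le r_l$, we conclude that
\begin{align*}
b-2e&=2(c_{l+1}-c_l)-(b+2a)\\
&>2c_{l+1}-c_l-n\ \ge\ 2r_{l+1}-r_l-n\ =\ m_l-2m_{l+1}\ \ge\ 0.
\end{align*}
A color used on $s\ge 2$ vertices of $S$ contributes $s-1\ge s/2$ to $e$.  Thus at most $2e$ vertices of $S$ share their color with another vertex of $S$.
Since $b>2e$, some block of $\Pp$ of order $l$ contains none of these vertices, and by (R2) this block is private.  Level $l$ is tight by (R1).
\end{proof}

We can now color a new vertex.  It absorbs private blocks of orders $0,1,2,\ldots$ for as long as it extends their cliques.
If it fails to extend one of the cliques, then that clique supplies its color.

\begin{lemma}\label{lemma-extend}
Let $B\subseteq V(G)$ be a colored set of size at most $t$ that has a valid partition.  Let $v\in V(G)\setminus B$, and let $N$ be the set of neighbors of $v$ in $B$.
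Then $v$ can be given a color not in $\varphi(N)$ so that $B\cup\{v\}$ has a valid partition.
Moreover, this color either belongs to $\varphi(B)$ or is the least positive integer not in $\varphi(N)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma-reduce}, $B$ has a reduced partition $\Pp$.  If $2^l>n$, then $c_l\le |B|<n=r_l$, and so there is a largest tight level $h\ge 0$.
Applying Lemma~\ref{lemma-private} for $l=h-1,\ldots,0$ in turn, we find private blocks $D_0,\ldots,D_{h-1}\in\Pp$, where $D_i$ has order $i$.
Let $Q_i\subseteq D_i$ be the clique of size $i+1$ kept with $D_i$.
Let $j$ be the least index such that $Q_j\not\subseteq N$, and let $j=h$ if there is no such index.

Put $C_0=\{v\}$, and $C_{i+1}=C_i\cup D_i$ for $0\le i<j$.  The set $C_{i+1}$ contains the clique $Q_i\cup\{v\}$ of size $i+2$,
and so by induction $C_i$ is an $i$-block for each $i\le j$.  Let
$$\Pp'=(\Pp\setminus\{D_0,\ldots,D_{j-1}\})\cup\{C_j\}.$$
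This is a partition of $B\cup\{v\}$ into blocks.  We will color $v$ so that it is valid.

Consider first a level $l\le j$.  The set $L_l(\Pp')$ arises from $L_l(\Pp)$ by removing $D_0\cup\dots\cup D_{l-1}$.
These are $2^l-1$ vertices in private blocks, and so exactly $2^l-1$ colors are lost.
The complement gains these vertices and $v$, which raises the second term of $c_l$ by $2^l-1$.
Thus $c_l(\Pp')=c_l(\Pp)\le r_l$, whatever the color of $v$ is.

For $l>j$, we have $L_l(\Pp')=L_l(\Pp)\cup\{v\}$, and the complement does not change.  We distinguish two cases.

If $j<h$, choose $u\in Q_j\setminus N$ and set $\varphi(v)=\varphi(u)$.  Since $D_j$ is private, $u$ is the only vertex of $B$ with this color,
and so $\varphi(v)\notin\varphi(N)$.  For every $l>j$ we have $u\in L_l(\Pp)$, and hence $c_l(\Pp')=c_l(\Pp)\le r_l$.

If $j=h$, let $\varphi(v)$ be the least positive integer not in $\varphi(N)$.  No level $l>j$ of $\Pp$ is tight, and hence $c_l(\Pp')\le c_l(\Pp)+1\le r_l$.
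\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and \ref{thm-strong}]
Theorem~\ref{thm-main} follows from part (a) of Theorem~\ref{thm-strong}, so we prove the latter theorem.
As explained in Section~\ref{sec-online}, we can assume that the given decomposition $(T,\beta)$ is nice.
We process the nodes from the root downwards, coloring each vertex when it is introduced and storing a valid partition of each bag.
The empty bag of the root has the empty partition.  When we reach the node $z_v$, the bag of its parent is colored and has a valid partition.
Lemma~\ref{lemma-delete} gives a valid partition of $B_v$, and Lemma~\ref{lemma-extend} then gives the color of $v$ and a valid partition of $\beta(z_v)$.
Colors are never changed, so the stored partitions remain valid.
The resulting coloring $\varphi$ is proper by Lemma~\ref{lemma-online}, and it satisfies (b) by Lemma~\ref{lemma-cert}.

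Suppose now that $G$ is $K_k$-free.  For each vertex $v$, the set $N$ of its neighbors in $B_v$ is $K_{k-1}$-free and has size at most $t$.
By Lemma~\ref{lemma-cert} with $l=k-2$, we have $|\varphi(N)|\le\min(t,r_{k-2})$.
The least positive integer not in $\varphi(N)$ is therefore at most $\min(n,r_{k-2}+1)=f(t,k)$.
The vertex $v$ receives either this integer or a color used earlier.  By induction, no color exceeds $f(t,k)$, which proves (a).

Finally, the procedure never searches for cliques, since the clique and the halves of each block are recorded when the block is created
in Lemma~\ref{lemma-extend}.  Only the levels $l\le\log_2 n$ need to be examined.
At each node we perform $O(n)$ splits and at most $\log_2 n$ merges, and each of them is determined by counting colors and testing adjacencies inside one bag.
Hence the running time is polynomial in $t$ and in the size of the input.
\end{proof}

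\end{document}
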